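\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Pm}{\mathcal P^{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dlog}{d\log}

\begin{document}

\begin{center}
\huge\textsf{Primitive Feynman periods have no rational term}
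\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent For every primitive log-divergent graph in four dimensions with more than one loop, the class of the Feynman differential form lies in the step $F^1$ of the Hodge filtration of the graph motive. Thus the motivic period has no term of weight 0 and is transcendental. No assumption is made on the degrees of the vertices, on the $c_2$ invariant or on the type of the motive. We also show that a lower bound of this generality cannot grow with the graph: at every loop order $h\geq 5$ we express a primitive period through Euler sums, with a non-zero multiple of $\zeta(3)^2$ as its term of weight 6.
\end{abstract}

\section*{Introduction}

The Feynman periods that have been evaluated so far are sums of multiple zeta values (MZV) and of similar polylogarithmic numbers, each of which has a weight. Much work has been done on the highest weight in such a sum. This article is about the lowest one.

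Let $G$ be a connected graph with $N_G$ edges and $h_G$ loops. Its graph polynomial is
\begin{equation}
\Psi_G=\sum_{T}\prod_{e\notin T}\alpha_e\in\ZZ[\alpha_1,\ldots,\alpha_{N_G}],
\end{equation}
where $T$ runs over the spanning trees. We call $G$ \emph{primitive} if $N_G=2h_G$ and $N_\gamma>2h_\gamma$ for every non-empty proper subset $\gamma$ of the edges. For such a graph the \emph{Feynman period}
\begin{equation}\label{period}
I_G=\int_{\RR_{>0}^{N_G-1}}\frac{d\alpha_1\cdots d\alpha_{N_G-1}}{\Psi_G^2}\bigg|_{\alpha_{N_G}=1}
\end{equation}
converges. The one-loop graph has period 1, and the next primitive graph $K_4$ has period $6\zeta(3)$. Tables can be found in \cite{BK}, \cite{Sch}, \cite{PS}.

The highest weight is $2h_G-3$ in most of the known examples. A drop of this weight is expected to be detected by the $c_2$ invariant, which comes from counting the zeros of $\Psi_G$ over $\FF_q$, see \cite{BY}, \cite{BS}. The $c_2$ invariant respects several identities of the period: Doryn \cite{Do} compared it in the four representations of $I_G$, and Panzer and Yeats \cite{PY} proved its completion invariance at primes. The top weight part of the cohomology was studied in \cite{BEK} and \cite{BD}.

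When the weight drops, several weights can occur in one period. In $\phi^4$ theory, that is, for graphs with all degrees at most 4, this was first seen at 8 loops \cite{Sch}. Panzer and Schnetz \cite{PS} made a conjecture on the range of these weights, and their description of the $\phi^4$ periods of small weight depends on it. We recall only its qualitative content.

\begin{conjecture}\label{conj}
For every $w$, only finitely many primitive $\phi^4$ graphs have a polylogarithmic period with a non-zero term of weight at most $w$.
\end{conjecture}

General periods are not expected to be polylogarithmic \cite{BS}, but the question makes sense for all graphs. Bloch, Esnault and Kreimer \cite{BEK} wrote $I_G$ as a period of a relative cohomology group $M_G$, the graph motive, and the integrand of (\ref{period}) gives a de Rham class $[\omega_G]$ of $M_G$. These data define the motivic period $I_G^\mm$, see \cite{Br1}. For a mixed Tate motive, the step $F^w$ of the Hodge filtration is the sum of the components of weight at least $w$. (Our weights are those of MZV, half of the Hodge-theoretic ones.) So a lower bound for the weights is a lower bound for the position of $[\omega_G]$ in the Hodge filtration.

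Brown's small graphs principle \cite{Br1} restricts the numbers of small weight that can occur in massless Feynman integrals with arbitrary numerators. For example, it excludes $\log 2$. It cannot exclude a rational term, because many integrals with numerators are rational. To our knowledge it was not known that $I_G^\mm\notin\QQ$ for all primitive graphs with more than one loop. The main theorem of this article settles the case of weight 0, for all graphs and not only in $\phi^4$ theory.

\begin{theorem}\label{main}
Let $G$ be a primitive graph with $h_G\geq 2$. Then
\begin{equation}
[\omega_G]\in F^1M_{G,dR}.
\end{equation}
\end{theorem}

\noindent By the \emph{period conjecture} we mean the standard conjecture that a motivic period of geometric origin is determined by its numerical value.

\begin{corollary}\label{cor}
Let $G,G_1,\ldots,G_r$ be primitive graphs with at least 2 loops.
\begin{enumerate}
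\item[\textbf{i).}] The motivic period $I_G^\mm$ is transcendental over $\QQ$. So is every linear combination of the $I^\mm_{G_i}$ with positive rational coefficients.
\item[\textbf{ii).}] Every polynomial relation over $\QQ$ between $I_{G_1}^\mm,\ldots,I_{G_r}^\mm$ has constant term zero.
\item[\textbf{iii).}] Suppose that $I_G^\mm=z_0+z_1+\ldots+z_k$, where $z_0\in\QQ$ and $z_w$ is a linear combination of motivic multiple polylogarithm values of weight $w$. Then $z_0=0$.
\end{enumerate}
Under the period conjecture the same statements hold for the real numbers $I_G$.
\end{corollary}

The difficulty is that $\omega_G$ is not a logarithmic form. On a resolution of the graph hypersurface it has poles of higher order along the exceptional divisors, and every integration by parts that lowers such a pole costs one step of the Hodge filtration. We do not lower these poles. We show that the first step of the filtration is detected by the single form $\theta=\bigwedge\dlog\alpha_e$, and that the zeros of $\theta$ compensate the poles of $\omega_G$ along every exceptional divisor.

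In Section 1 we prove this inequality between zeros and poles. It uses only the convergence of (\ref{period}), the irreducibility of $\Psi_G$, and the fact that $\Psi_G$ is \emph{multilinear}, i.e.\ of degree at most 1 in each variable. Section 2 contains the cohomological argument. Together they give a more general statement.

\begin{theorem}\label{general}
Let $f\in\QQ[x_1,\ldots,x_n]$, $n\geq 2$, be a multilinear polynomial with non-negative coefficients, irreducible over $\CC$. Assume that the integral of $\omega=dx_1\wedge\ldots\wedge dx_n/f^2$ over $\RR_{>0}^n$ converges. Then $[\omega]\in F^1M_{f,dR}$, where $M_f$ is the motive (\ref{Mf}) of this integral.
\end{theorem}

\noindent In Section 3 we deduce Theorem \ref{main} and Corollary \ref{cor}.

In Section 4 we compute in position space and show that the analogue of Conjecture \ref{conj} for all primitive graphs fails in weight 6. Let $\cA_w\subset\RR$ be the $\QQ$-span of the alternating Euler sums
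\[
\sum_{l_1>\ldots>l_d\geq1}\frac{(\pm1)^{l_1}\cdots(\pm1)^{l_d}}{l_1^{p_1}\cdots l_d^{p_d}},\qquad p_1\geq2,\quad p_i\geq 1,\quad p_1+\ldots+p_d=w,
\]
and let $C_k=\frac1{k+1}\binom{2k}{k}$ be the Catalan numbers.

\begin{theorem}\label{family}
For every $h\geq5$ there is a primitive graph $G$ with $h$ loops such that
\begin{equation}
I_G\in(-1)^{h-5}\,36\,C_{h-5}\,\zeta(3)^2+\sum_{w=7}^{2h-4}\cA_w .
\end{equation}
\end{theorem}

\noindent This is an unconditional statement about real numbers. Under the period conjecture it shows that, at every loop order, $F^1$ in Theorem \ref{main} cannot be replaced by $F^7$. Differences between $\phi^4$ graphs and general primitive graphs with up to 8 loops were found in \cite{PS}. Our graphs have a vertex of degree $h-1$, so they do not contradict Conjecture \ref{conj}. That conjecture remains open, and Theorem \ref{family} shows that a proof of it has to use the bound on the degrees.

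\section{Multilinear polynomials}

In this section and the next one, $f$ and $\omega$ are as in Theorem \ref{general}, and we work over $\CC$. Let $\GG_m^n$ be the torus with coordinates $x_1,\ldots,x_n$, and put
\begin{equation}
\theta=\frac{dx_1}{x_1}\wedge\ldots\wedge\frac{dx_n}{x_n},\qquad\text{so that}\qquad\omega=\frac{x_1\cdots x_n}{f^2}\,\theta .
\end{equation}
Let $\Delta\subset[0,1]^n$ be the Newton polytope of $f$ and $c=(\frac12,\ldots,\frac12)$. For $w\in\RR^n$ define $m(w)=\min_{\mu\in\Delta}\langle\mu,w\rangle$. We start with the usual power counting condition.

\begin{lemma}\label{interior}
One has $\langle c,w\rangle>m(w)$ for all $w\neq0$. In particular $\Delta$ has dimension $n$.
\end{lemma}
\begin{proof}
Substitute $x_i=e^{-t_i}$. Up to a positive constant, the integrand is then bounded below by $\exp(2m(t)-2\langle c,t\rangle)$. The exponent is Lipschitz and positively homogeneous. If it were non-negative at some $w\neq0$, the integrand would be bounded away from zero on a tube around the ray $\RR_{>0}w$, and the integral would diverge.
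\end{proof}

\begin{lemma}\label{dlog}
Let $K$ be a field and let $g\in K[y_1,\ldots,y_r]$ be multilinear. Suppose that the monomial $y^\mu$ occurs in $g$ with coefficient $g_\mu\neq0$. Then there are $u_1,\ldots,u_r\in K(y_1,\ldots,y_r)^\times$ such that, as differential forms over $K$,
\begin{equation}
\frac{g_\mu\,y^\mu}{g}\;\frac{dy_1}{y_1}\wedge\ldots\wedge\frac{dy_r}{y_r}=\pm\,\dlog u_1\wedge\ldots\wedge\dlog u_r .
\end{equation}
\end{lemma}
\begin{proof}
Replace $y_i$ by $1/y_i$ whenever $\mu_i=1$. This turns $g/y^\mu$ into a multilinear polynomial with constant term $g_\mu$, so we can assume $\mu=0$. Put $g^{(j)}=g(y_1,\ldots,y_j,0,\ldots,0)$ and $u_j=y_j/g^{(j)}$. The function $u_j$ depends only on $y_1,\ldots,y_j$. Since $g^{(j)}$ is linear in $y_j$,
\[
y_j\frac{\partial\log u_j}{\partial y_j}=\frac{g^{(j-1)}}{g^{(j)}} .
\]
So the logarithmic Jacobian matrix is triangular, with determinant $g^{(0)}/g^{(r)}=g_\mu/g$.
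\end{proof}

Let $E$ be a prime divisor on a smooth variety birational to $\GG_m^n$, and let $v=\ord_E$ be its valuation. For a non-zero rational $n$-form $\eta$ define
\begin{equation}
a_E(\eta)=\ord_E(\eta)+1 .
\end{equation}
A wedge product of forms $\dlog u$ and of forms regular along $E$ has at most a simple pole along $E$, so it has $a_E\geq0$. We denote by $v_f$ the valuation of the hypersurface $f=0$.

The second part of the next proposition is a form of the theorem of Bath, Musta\c t\u a and Walther \cite{BMW} that an irreducible multilinear polynomial has rational singularities; see \cite{BW} for graph polynomials. We give a direct proof.

\begin{proposition}\label{val}
Put $w=(v(x_1),\ldots,v(x_n))$.
\begin{enumerate}
\item[\textbf{i).}] One has $v(f)\leq a_E(\theta)+m(w)$.
\item[\textbf{ii).}] If $w=0$ and $v\neq v_f$, then $v(f)<a_E(\theta)$.
\end{enumerate}
\end{proposition}
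\begin{proof}
For each monomial $x^\mu$ of $f$, Lemma \ref{dlog} gives
\[
0\leq a_E(x^\mu\theta/f)=a_E(\theta)+\langle\mu,w\rangle-v(f).
\]
Taking the minimum over $\mu$ proves \textbf{(i)}.

For \textbf{(ii)}, assume that $w=0$ and $v(f)=a_E(\theta)$. We show that $v=v_f$. Since $w=0$, the valuation has a centre $Z$ in $\GG_m^n$, of some codimension $r\geq1$. The form $\theta$ is regular on the torus, so $v(f)=a_E(\theta)\geq1$ and $f$ vanishes on $Z$.

Number the variables so that $x_{r+1},\ldots,x_n$ restrict to a transcendence basis of $\CC(Z)$. Then $v$ is trivial on $K_0=\CC(x_{r+1},\ldots,x_n)$. Let $K/K_0$ be a finite extension over which the minimal polynomials of $x_1|_Z,\ldots,x_r|_Z$ split, and extend $v$ to $K(x_1,\ldots,x_r)$. The valuation ring of $v$ contains $K_0$, and $K/K_0$ is \'etale. Hence the extension of $v$ is unramified and does not change the orders of functions and forms. By the choice of $K$ there are $c_i\in K$ such that the functions $y_i=x_i-c_i$, $1\leq i\leq r$, satisfy $v(y_i)>0$.

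Regard $f$ as a multilinear polynomial in $K[y_1,\ldots,y_r]$, and let $y^\mu$ be one of its monomials. By Lemma \ref{dlog}, the form
\[
\eta=\frac{y^\mu}{f\,y_1\cdots y_r}\;dx_1\wedge\ldots\wedge dx_n
\]
equals $\dlog u_1\wedge\ldots\wedge\dlog u_r\wedge dx_{r+1}\wedge\ldots\wedge dx_n$ up to a factor in $K^\times$. Such a factor has valuation 0. Therefore
\[
0\leq a_E(\eta)=a_E(\theta)-v(f)-\sum_{i:\,\mu_i=0}v(y_i)=-\sum_{i:\,\mu_i=0}v(y_i).
\]
This forces $\mu=(1,\ldots,1)$. So $f=\lambda\,(x_1-c_1)\cdots(x_r-c_r)$ with $\lambda\in K^\times$. Comparing coefficients, we see that $\lambda$ and the $c_i$ lie in $K_0$. Since $f$ is irreducible, Gauss's lemma gives $r=1$. Thus $Z$ is the hypersurface $f=0$, and $v=v_f$.
\end{proof}

\begin{corollary}\label{margin}
If $\ord_E\neq v_f$, then
\begin{equation}
a_E(\omega)+a_E(\theta)\geq1 .
\end{equation}
\end{corollary}
\begin{proof}
The left hand side is an integer, equal to $2\big(a_E(\theta)+\langle c,w\rangle-v(f)\big)$. For $w\neq0$ it is positive by Lemma \ref{interior} and Proposition \ref{val} \textbf{(i)}. For $w=0$ it is positive by Proposition \ref{val} \textbf{(ii)}.
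\end{proof}

\section{The first step of the Hodge filtration}

Let $P$ be a smooth projective toric compactification of $\GG_m^n$, with boundary divisor $B$, and let $Y\subset P$ be the closure of the hypersurface $f=0$. We choose $P$ so that $Y$ contains no fixed point of the torus. Any smooth projective refinement of the normal fan of $\Delta$ has this property. The closure of every torus orbit contains a fixed point, so $Y$ contains no orbit.

In the affine chart at a fixed point, $f$ is a monomial times a polynomial with non-negative coefficients and non-zero constant term. So the closure $\sigma$ of $\RR_{>0}^n$ in $P(\CC)$ does not meet $Y$, and its boundary lies in $B$. Along the components of $B$ we have $a_E(\theta)=0$, so $\omega$ is regular on $P\setminus Y$ by Corollary \ref{margin}. The integral of $\omega$ over $\sigma$ is therefore a period of
\begin{equation}\label{Mf}
M_f=H^n(P\setminus Y,\;B\setminus Y).
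\end{equation}
Everything here is defined over $\QQ$, and the condition $[\omega]\in F^1$ can be checked over $\CC$. We prove it for every such $P$.

Choose a projective resolution $\pi:X\to P$ which is an isomorphism over $U=P\setminus Y$ and for which $D=\pi^{-1}(Y\cup B)_{red}$ has simple normal crossings. Write
\[
D=B'+Y'+\sum_jE_j ,
\]
where $B'$ and $Y'$ are the strict transforms of $B$ and $Y$, and the $E_j$ are the exceptional divisors.

\begin{lemma}\label{divisors}
The divisor of $\theta$ on $X$ is $R-B'$, where $R=\sum_jk_jE_j$ with all $k_j\geq0$. The form $\omega$ is a global section of $\Omega_X^n(\log D)(R-B'+Y')$.
\end{lemma}
\begin{proof}
The divisor of $\theta$ on $P$ is $-B$. So the first formula holds with $k_j=a_{E_j}(\theta)-1$, and we have to check the sign.

Take a general point of $\pi(E_j)$. Since $\pi(E_j)\subset Y$, it does not contain the torus orbit of this point. So there are local coordinates $t_1,\ldots,t_n$ in which $B$ is given by $t_1\cdots t_s=0$, with $0\leq s<n$, and $t_{s+1}$ vanishes on $\pi(E_j)$. Up to a unit,
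\[
\theta=t_{s+1}\,\dlog t_1\wedge\ldots\wedge\dlog t_{s+1}\wedge dt_{s+2}\wedge\ldots\wedge dt_n .
\]
Hence $a_{E_j}(\theta)\geq\ord_{E_j}(t_{s+1})\geq1$.

By Corollary \ref{margin}, the form $\omega$ has a pole of order at most $k_j+1$ along $E_j$ and no pole along $B'$. It has a double pole along $Y'$. This is the second statement.
\end{proof}

For a divisor $Q$ supported on $D$, the sheaves $\Omega_X^p(\log D)(Q)$ form a complex. We need the following standard fact, see \cite{EV}, \S2.

\begin{lemma}\label{qis}
Let $E$ be a component of $D$ whose coefficient $k$ in $Q$ is non-zero. Then the inclusion $\Omega_X^\bullet(\log D)(Q-E)\subset\Omega_X^\bullet(\log D)(Q)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Take local coordinates in which $D$ is a union of coordinate hyperplanes and $E$ is $t_1=0$. The contraction $\iota$ with $t_1\partial/\partial t_1$ preserves both complexes, and $d\iota+\iota d$ acts on the quotient as multiplication by $-k$. So the quotient is acyclic.
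\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
1). Put $A^\bullet=\Omega_X^\bullet(\log D)(-B')$. Its restriction to $U$ is the complex of forms that vanish on every component of $B\cap U$, which computes $M_{f,dR}$. Let $j:U\to X$ be the inclusion. By Lemma \ref{qis}, the map $A^\bullet\to j_*j^*A^\bullet$ is a quasi-isomorphism. Since $j$ is affine,
\[
M_{f,dR}\otimes\CC=\HH^n(X,A^\bullet).
\]
The complex $A^\bullet$ is resolved, degree by degree, by the logarithmic de Rham complexes of $X$ and of the intersections of components of $B'$, with poles along $D-B'$. So by \cite{De} the step $F^p$ of the Hodge filtration is the image of $\HH^n(X,A^{\geq p})$. In particular $F^1$ is the kernel of the map
\begin{equation}
\rho:\HH^n(X,A^\bullet)\longrightarrow H^n(X,A^0)=H^n(X,\cO_X(-B')).
\end{equation}
We have to show that $\rho[\omega]=0$.

\medskip
2). We enlarge $A^\bullet$ to a quasi-isomorphic complex that contains $\omega$. Since $R\geq0$, Lemma \ref{qis} shows that $A^\bullet\subset A^\bullet(R)$ is a quasi-isomorphism. It remains to allow the double pole along $Y'$. Write $\Lambda^p=\Omega_X^p(\log(D-Y'))(R-B')$ and define
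\begin{equation}
\widetilde A^p=\begin{cases}A^p(R),&p\leq n-2,\\ \Lambda^{n-1}(Y'),&p=n-1,\\ \Lambda^n(2Y'),&p=n.\end{cases}
\end{equation}
Let $y$ be a local equation of the smooth divisor $Y'$. Then $A^p(R)=\Lambda^p+\dlog y\wedge\Lambda^{p-1}$, so $\widetilde A^\bullet$ is a complex containing $A^\bullet(R)$. The quotient has only two terms, in degrees $n-1$ and $n$. Both are line bundles on $Y'$, and the differential between them is
\[
\frac{\eta}{y}\longmapsto-\frac{dy\wedge\eta}{y^2},\qquad\eta\in\Lambda^{n-1}\big/\big(y\Lambda^{n-1}+dy\wedge\Lambda^{n-2}\big).
\]
This is an isomorphism. Hence both inclusions $A^\bullet\subset\widetilde A^\bullet\subset j_*j^*A^\bullet$ are quasi-isomorphisms.

\medskip
3). Since $n\geq2$, we have $\widetilde A^0=\cO_X(R-B')$. The projections to degree 0 give a commutative diagram
\[
\begin{array}{ccc}
\HH^n(X,A^\bullet)&\stackrel{\sim}{\longrightarrow}&\HH^n(X,\widetilde A^\bullet)\\[2pt]
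{\scriptstyle\rho}\big\downarrow&&\big\downarrow{\scriptstyle\widetilde\rho}\\[2pt]
H^n(X,\cO_X(-B'))&\stackrel{i}{\longrightarrow}&H^n(X,\cO_X(R-B')).
\end{array}
\]
By Lemma \ref{divisors}, $\omega$ is a global section of $\widetilde A^n$. So its class comes from the subcomplex $\widetilde A^{\geq n}$ and is killed by $\widetilde\rho$. Thus $i(\rho[\omega])=0$.

\medskip
4). By Lemma \ref{divisors}, $R-B'$ is a canonical divisor of $X$. The Serre dual of $i$ is therefore the inclusion
\[
H^0(X,\cO_X)\longrightarrow H^0(X,\cO_X(R)).
\]
A rational function with poles only on exceptional divisors is regular on $P$ outside a subset of codimension 2, hence constant. So this inclusion is an isomorphism, and so is $i$. We conclude that $\rho[\omega]=0$.
\end{proof}

\begin{remark}
Step 4 shows that the target of $\rho$ has dimension 1, with dual spanned by $\theta$. So the theorem asserts the vanishing of a single number, which one can call the rational term of the integral. The condition $n\geq2$ is needed, as $\int_0^\infty dx/(1+x)^2=1$. This is the period of the one-loop graph.
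\end{remark}

\section{The rational term of the Feynman period}

\begin{lemma}\label{irred}
Let $\Psi\in\QQ[\alpha_1,\ldots,\alpha_{2h}]$ be multilinear and homogeneous of degree $h\geq2$, with non-negative coefficients, and put $f=\Psi|_{\alpha_{2h}=1}$. If the integral of $1/f^2$ over $\RR_{>0}^{2h-1}$ converges, then $f$ satisfies the assumptions of Theorem \ref{general}.
\end{lemma}
\begin{proof}
Only the irreducibility has to be checked. A non-trivial factorization of $f$ gives two non-constant homogeneous factors of $\Psi$ whose product divides $\Psi$. They involve disjoint sets of variables, so one of them is free of $\alpha_{2h}$. Then all monomials of $f$ have the same degree in the variables of this factor, and $\Delta$ lies in a hyperplane. This contradicts Lemma \ref{interior}, whose proof used only the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By definition (\cite{BEK}, Section 7, and \cite{Br1}), the graph motive is $M_G=H^{N_G-1}(P\setminus Y,B\setminus Y)$. Here $P$ is obtained from $\PP^{N_G-1}$ by successively blowing up coordinate linear subspaces and their strict transforms, $B$ is the preimage of the coordinate hyperplanes, and $Y$ is the strict transform of the graph hypersurface. So $P$ is a smooth projective toric variety with boundary $B$. It is shown in loc.\ cit.\ that $Y$ does not meet the closure of the positive orthant, and this closure contains all the fixed points. Hence $M_G$ is the motive (\ref{Mf}) for $f=\Psi_G|_{\alpha_{N_G}=1}$. Now apply Lemma \ref{irred} and Theorem \ref{general}.
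\end{proof}

We recall the ring $\Pm$ of motivic periods from \cite{Br2}. It is spanned by symbols $[M,\omega,\sigma]$. Here $M$ is a mixed Hodge structure with a rational de Rham realization, $\omega\in M_{dR}$ and $\sigma\in M_B^\vee$. The symbols are bilinear and functorial, and they are multiplied by the tensor product. A symbol is zero if and only if $\omega$ lies in a subobject of $M$ on which $\sigma$ vanishes. Integration defines a ring homomorphism $\per:\Pm\to\CC$, and $I_G^\mm=[M_G,[\omega_G],\sigma]$.

Let $F^k\Pm$ consist of the symbols with $\omega\in F^kM_{dR}$. Direct sums show that this is a subspace, and $F^k\Pm\cdot F^l\Pm\subset F^{k+l}\Pm$.

\begin{lemma}\label{strict}
If $F^kM_{dR}=0$ and $[M,\omega,\sigma]\in F^k\Pm$, then $[M,\omega,\sigma]=0$. In particular, $\QQ\cap F^1\Pm=0$ and $\bigcap_kF^k\Pm=0$.
\end{lemma}
\begin{proof}
Suppose $[M,\omega,\sigma]=[M',\omega',\sigma']$ with $\omega'\in F^k$. Then $(\omega,-\omega')$ lies in a subobject $K$ of $M\oplus M'$ on which $\sigma+\sigma'$ vanishes. So the morphism $M\to(M\oplus M')/K$ sends $\omega$ into $F^k$. Morphisms are strict for the Hodge filtration, hence the image of $\omega$ is zero. Thus $\omega$ lies in $M\cap K$, on which $\sigma$ vanishes.
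\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, all the motivic periods in the statement lie in $F^1\Pm$.

Suppose that $\xi\in F^1\Pm$ is algebraic over $\QQ$. Then $\xi^k=\xi^{k+1}q(\xi)$ for some $k\geq0$ and some $q\in\QQ[t]$. Iterating, we get $\xi^k=\xi^{k+l}q(\xi)^l\in F^l\Pm$ for all $l$. So $\xi^k=0$ by Lemma \ref{strict}, and $\per\xi=0$. Feynman periods are positive, which proves \textbf{(i)}.

In \textbf{(ii)}, the constant term lies in $\QQ\cap F^1\Pm=0$. The same holds for $z_0$ in \textbf{(iii)}, because a motivic multiple polylogarithm value of weight $w$ lies in $F^w\Pm$. Finally, the period conjecture lifts any of these relations from the real numbers to $\Pm$.
\end{proof}

\begin{remark}
The argument also covers some integrals with kinematics. Let $G$ be a massless graph with $h_G\geq1$ and rational Euclidean external momenta. Its second Symanzik polynomial $\Phi_G$ is multilinear of degree $h_G+1$, with non-negative coefficients. For $N_G=2h_G+2$ the parametric integrand in four dimensions is $1/\Phi_G^2$. For $N_G=2h_G+1$ it is
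\[
\frac1{\Psi_G\Phi_G}=\int_0^\infty\frac{d\alpha_0}{(\Phi_G+\alpha_0\Psi_G)^2}.
\]
Whenever the integral converges, Lemma \ref{irred} applies to $\Phi_G$ or to $\Phi_G+\alpha_0\Psi_G$, and the corresponding motivic period has no rational term.
\end{remark}

\begin{remark}
The dimension 4 is essential. It enters through the exponent 2 in Corollary \ref{margin}. In dimension 6 the graph $K_{2,3}$ is primitive, and its graph polynomial is $ab+bc+ca$, where each of $a,b,c$ is the sum of two edge variables. With $\Omega$ the standard form on $\PP^2$, inversion of $a,b,c$ gives the rational period
\[
\int\frac{abc\;\Omega}{(ab+bc+ca)^3}=\int\frac{\Omega}{(a+b+c)^3}=\frac12 .
\]
\end{remark}

\section{Weight 6 at every loop order}

\begin{definition}
For $L\geq1$, join two vertices $\mathbf 1$ and $z$ by three disjoint paths with $1$, $1$ and $L$ inner vertices. Call this graph $\Theta_L$. The graph $G_L$ is obtained by adding a vertex $\mathbf 0$ and joining it to every vertex of $\Theta_L$ except $z$.
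\end{definition}

\begin{lemma}
The graph $G_L$ is primitive and has $L+4$ loops.
\end{lemma}
\begin{proof}
It has $L+5$ vertices and $2L+8$ edges. We have to show that a proper connected subgraph with $k\geq2$ vertices has at most $2k-3$ edges. This is clear if it contains all the vertices. It is also clear for a subgraph of $\Theta_L$, which has at most $k+1$ edges and is a tree if $k\leq3$.

Now let the vertex set be $S\cup\{\mathbf 0\}$, where $S$ is a proper subset of the vertices of $\Theta_L$. If $S$ spans a forest, there are at most $(|S|-1)+|S|$ edges. Otherwise $S$ spans exactly one cycle and contains $z$, and there are at most $|S|+(|S|-1)$ edges. Both bounds equal $2k-3$.
\end{proof}

We use the position space representation of the period (\cite{Sch}, Section 2). The vertex $\mathbf 0$ is put at the origin of $\RR^4$ and the vertex $\mathbf 1$ at a unit vector. The other vertices are integrated with the measure $d^4x/\pi^2$, and an edge with endpoints $x,y$ contributes $|x-y|^{-2}$. Define
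\[
f_0(z)=\frac1{|z-\mathbf 1|^2},\qquad f_{L+1}(z)=\int\frac{d^4y}{\pi^2}\,\frac{f_L(y)}{|y|^2\,|y-z|^2}.
\]
A path with $L$ inner vertices contributes $f_L$, so
\begin{equation}\label{pos}
I_{G_L}=\int\frac{d^4z}{\pi^2}\,f_1(z)^2f_L(z).
\end{equation}
The graph $G_1$ is $K_{3,3}$ with one more edge. In its completion, the three inner vertices of $\Theta_1$ form a vertex cut which splits the graph into two copies of $K_5$. The product identity (\cite{Sch}, Section 2) then gives the known value
\begin{equation}\label{five}
I_{G_1}=I_{K_4}^2=36\,\zeta(3)^2 .
\end{equation}

We evaluate (\ref{pos}) by the Gegenbauer technique of \cite{CKT}. Write $[b^i]$ for the coefficient of $b^i$ in a power series, and $H_p(l)=\sum_{u=1}^lu^{-p}$. For integers $n\geq0$ and $k\geq1$ put
\[
s=n-1+2k,\qquad h_p=H_p(k+n-1)-H_p(k-1).
\]
For $\varepsilon=\pm1$ define
\begin{equation}
T_n(\mu)=\sum_{k\geq1}\Big(\frac{h_2}{(s+\mu)^2}+\frac{2h_1}{(s+\mu)^3}\Big),\qquad
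V_n^\varepsilon(b)=T_n(0)-T_n(n-2b+\varepsilon).
\end{equation}
Note that $T_0=0$ and $V_1^{-1}(0)=0$.

\begin{proposition}\label{sum}
For $L\geq1$ one has
\begin{equation}\label{sumformula}
I_{G_L}=16\sum_{\varepsilon=\pm1}\sum_{n\geq1}\;[b^L]\;\frac{n\,V_n^\varepsilon(b)}{(n-2b+\varepsilon)(n-b)^{L+1}} .
\end{equation}
\end{proposition}
\begin{proof}
Let $\chi_n(\vartheta)=\sin n\vartheta/\sin\vartheta$ be the characters of $SU(2)=S^3$. If $|z|=e^t$, $|y|=e^{t'}$ and $\vartheta$ is the angle between $z$ and $y$, then
\[
\frac1{|y-z|^2}=e^{-t-t'}\sum_{n\geq1}\chi_n(\vartheta)\,e^{-n|t-t'|}.
\]
The measure $d^4z/\pi^2$ is $2e^{4t}dt$ times the Haar measure of mass 1, and $\chi_n*\chi_{n'}=\delta_{nn'}\chi_n/n$. By induction we get $f_L(z)=e^{-t}\sum_n\chi_n\varphi_{n,L}(t)$, with the angle measured from $\mathbf 1$, where
\[
\varphi_{n,0}=e^{-n|t|},\qquad\varphi_{n,L+1}=\frac2n\,e^{-n|t|}*\varphi_{n,L}.
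\]
These functions are even and positive. The Fourier transform of $e^{-n|t|}$ is $2n/(\xi^2+n^2)$, so for small $g$
\begin{equation}\label{gen}
\sum_{L\geq0}g^L\varphi_{n,L}(t)=\frac nm\,e^{-m|t|},\qquad m=\sqrt{n^2-4g}.
\end{equation}
In particular $\varphi_{n,1}=2(1+n|t|)e^{-n|t|}/n^2$.

The integral of $\chi_{n_1}\chi_{n_2}\chi_n$ is 1 if
\begin{equation}\label{triangle}
n_1+n_2=n-1+2k,\quad k\leq n_1\leq k+n-1\quad\text{for some }k\geq1,
\end{equation}
and it is 0 otherwise. Let $Q_n(t)$ be the sum of $\varphi_{n_1,1}\varphi_{n_2,1}$ over the pairs (\ref{triangle}). For $t\neq0$ the character expansions converge uniformly in the angle, and after the angular integration all terms are positive. So (\ref{pos}) becomes
\begin{equation}\label{radial}
I_{G_L}=2\sum_{n\geq1}\int_0^\infty(e^t+e^{-t})\,Q_n(t)\,\varphi_{n,L}(t)\,dt .
\end{equation}

For fixed $k$ we have $1/(n_1n_2)=(1/n_1+1/n_2)/s$. Summing over $n_1$ gives
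\begin{equation}\label{pairs}
\sum\frac1{n_1n_2}=\frac{2h_1}s,\qquad\sum\frac1{n_1^2n_2^2}=\frac{2h_2}{s^2}+\frac{4h_1}{s^3}.
\end{equation}
Hence, for $\operatorname{Re}\mu>-2$,
\begin{align*}
\int_0^\infty e^{-\mu t}Q_n(t)\,dt
&=4\sum_{k\geq1}\bigg(\Big(\frac{2h_2}{s^2}+\frac{4h_1}{s^3}\Big)\frac{2s+\mu}{(s+\mu)^2}+\frac{4h_1}{s(s+\mu)^3}\bigg)\\
&=\frac8\mu\,\big(T_n(0)-T_n(\mu)\big).
\end{align*}
By (\ref{gen}), the $n$-th term of (\ref{radial}) is therefore
\[
16\sum_{\varepsilon=\pm1}[g^L]\;\frac nm\cdot\frac{T_n(0)-T_n(m+\varepsilon)}{m+\varepsilon}.
\]
Write this coefficient as a residue and substitute $g=b(n-b)$. Then $m=n-2b$ and $dg=m\,db$, and we obtain (\ref{sumformula}).
\end{proof}

The shift by $\varepsilon$ in the denominator of (\ref{sumformula}) mixes the weights. To separate them we define power series in $b$, with the sums taken coefficientwise:
\begin{equation}
S_1^\varepsilon=\sum_{n\geq1}V_n^\varepsilon(b)\Big(\frac1{n-b}-\frac1{n-2b+\varepsilon}\Big),\qquad
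S_j^\varepsilon=\sum_{n\geq1}\frac{V_n^\varepsilon(b)}{(n-b)^j}\quad(j\geq2).
\end{equation}

\begin{lemma}\label{weights}
These sums converge, and $s_{j,i}^\varepsilon:=[b^i]S_j^\varepsilon$ lies in $\cA_{4+j+i}$.
\end{lemma}
\begin{proof}
For $w\geq4$ let $\cE_w$ be the $\QQ$-span of the following sequences in $l\geq1$, where $p,q\geq1$ and $p+q=w$:
\[
\frac1{l^w},\qquad\frac1{l^q}\sum_{0<u<l}\frac1{u^p}\quad(q\geq2),\qquad\frac1{l^q}\sum_{u>l}\frac1{u^p}\quad(p\geq2).
\]
They are all $O(l^{-2})$. For $E\in\cE_w$ and $j\geq1$ we have
\begin{equation}\label{nested}
\sum_{l\geq1}E(l)\in\cA_w,\qquad\sum_{n\geq1}\frac1{n^j}\sum_{l>n}E(l)\in\cA_{w+j}.
\end{equation}
To see this, split the domain of summation according to the order of $n$, $l$ and $u$. The second statement remains true with $l\geq n$ in place of $l>n$. It also remains true if the parity of $l-n$ is prescribed, since this inserts a factor $(1\pm(-1)^{l+n})/2$. By partial fractions in $u$,
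\[
W_{p,q}(l):=\sum_{u\geq1}\frac1{u^p(u+l)^q}\in\cE_{p+q}\quad(q\geq2),\qquad\sum_{0<u<l}\frac1{u^2(l-u)^2}\in\cE_4 .
\]

We now write both parts of $V_n^\varepsilon$ as tails of such sequences. By (\ref{pairs}), $T_n(0)$ is half the sum of $(n_1n_2)^{-2}$ over the pairs (\ref{triangle}). Passing from $n=l-1$ to $n=l+1$ adds the pairs with $|n_1-n_2|=l$ and removes those with $n_1+n_2=l$. So
\[
e(l):=T_{l+1}(0)-T_{l-1}(0)=W_{2,2}(l)-\frac12\sum_{0<u<l}\frac1{u^2(l-u)^2}
\]
belongs to $\cE_4$. Since $T_n(0)$ tends to 0,
\begin{equation}\label{tail1}
T_n(0)=-\sum_{l>n,\;l-n\text{ odd}}e(l)\qquad(n\geq0).
\end{equation}

Next put $\delta=(\varepsilon-1)/2\in\{0,-1\}$, so that $s+n-2b+\varepsilon=2(k+n+\delta-b)$. The coefficient $[b^i]\,T_n(n-2b+\varepsilon)$ is a linear combination of the two sums
\[
\sum_{k\geq1}\frac{h_p}{(k+n+\delta)^q}=\sum_{l>n+\delta}\Big(\frac{H_p(l-1-\delta)}{l^q}-W_{p,q}(l)\Big),\qquad p=1,2,\quad p+q=4+i,
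\]
with rational coefficients independent of $n$. Thus there are $E_i^\varepsilon\in\cE_{4+i}$ with
\begin{equation}\label{tail2}
[b^i]\,T_n(n-2b+\varepsilon)=\sum_{l>n+\delta}E_i^\varepsilon(l)\qquad(n+\delta\geq0).
\end{equation}

The coefficient of $b^r$ in $(n-b)^{-j}$ is a rational multiple of $n^{-j-r}$. So (\ref{nested}), (\ref{tail1}) and (\ref{tail2}) prove the lemma for $j\geq2$, and they also cover the first half of $S_1^\varepsilon$. In the second half of $S_1^\varepsilon$ we sum over $n'=n+\varepsilon$ and expand $1/(n'-2b)$ in the same way.

For $\varepsilon=1$, both tails run over $l\geq n'$. The term $n'=1$ is missing from the sum, but it vanishes because $T_0=0$. So (\ref{nested}) applies.

For $\varepsilon=-1$, both tails run over $l>n'$, with $l-n'$ even in (\ref{tail1}). So (\ref{nested}) applies to the sum over $n'\geq1$. The remaining term $n'=0$ is $V_1^{-1}(b)/(2b)$. Its coefficient of $b^i$ is $-\frac12\sum_{l\geq1}E_{i+1}^{-1}(l)$, which lies in $\cA_{5+i}$.
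\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
We take $G=G_L$ with $L=h-4$. Put $x=n-b$ and $\beta=b-\varepsilon$. Then $n-2b+\varepsilon=x-\beta$ and $n=(x-\beta)+(2b-\varepsilon)$. Partial fractions in $x$ give
\[
\frac n{(x-\beta)\,x^{L+1}}=-\frac{b}{\beta\,x^{L+1}}-\frac{2b-\varepsilon}{\beta^{L+1}}\bigg(\frac1x-\frac1{x-\beta}+\sum_{j=2}^{L}\frac{\beta^{j-1}}{x^j}\bigg).
\]
By Proposition \ref{sum},
\begin{equation}\label{final}
I_{G_L}=-16\sum_{\varepsilon=\pm1}[b^L]\bigg(\frac b{b-\varepsilon}\,S_{L+1}^\varepsilon+\sum_{j=1}^L\frac{2b-\varepsilon}{(b-\varepsilon)^{L+2-j}}\,S_j^\varepsilon\bigg).
\end{equation}
This is a rational linear combination of the numbers $s_{j,i}^\varepsilon$ with $1\leq j+i\leq2L$. By Lemma \ref{weights}, their weights lie between 5 and $2L+4=2h-4$. We compute the terms of weight 5 and 6, using $u=b(b-\varepsilon)$ and $du=(2b-\varepsilon)\,db$.

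The only number of weight 5 is $s_{1,0}^\varepsilon$. Apart from the factor $-16$, its coefficient in (\ref{final}) is
\[
\operatorname{Res}_{b=0}\frac{du}{u^{L+1}}=0 .
\]
The numbers of weight 6 are $s_{1,1}^\varepsilon$ and $s_{2,0}^\varepsilon$. The first one has the coefficient
\[
\operatorname{Res}_{b=0}\frac{b\,du}{u^{L+1}}=\frac1L\operatorname{Res}_{b=0}\frac{db}{u^L}=(-1)^L\,\varepsilon\,C_{L-1}.
\]
For $L\geq2$ the second one has the coefficient $\operatorname{Res}_{b=0}\,(b-\varepsilon)\,du/u^{L+1}$, which is the same number. For $L=1$ its coefficient is $[b^1]\,b/(b-\varepsilon)=-\varepsilon$, again the same. Hence
\[
I_{G_L}\in(-1)^{L-1}C_{L-1}\,\kappa+\sum_{w=7}^{2L+4}\cA_w,\qquad\kappa=16\sum_{\varepsilon=\pm1}\varepsilon\,\big(s_{1,1}^\varepsilon+s_{2,0}^\varepsilon\big),
\]
and $\kappa$ does not depend on $L$. For $L=1$ the sum over $w$ is empty. So (\ref{five}) gives $\kappa=36\,\zeta(3)^2$.
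\end{proof}

\end{document}
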